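\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\dd}{{\rm d}}
\newcommand{\PD}{{\rm PD}}
\newcommand{\supp}{{\rm supp}\,}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\bf Vortices in abelian gauged $\sigma$-models \\ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baptista showed that, over a compact K\"ahler manifold, the vortices of the
$T^n$-gauged $\sigma$-model with target $\CP^n$ are classified by
$(n+1)$-tuples of effective divisors. His proof rests on the
Hitchin--Kobayashi correspondence for K\"ahler fibrations. We give a short
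proof that uses only standard facts about line bundles and the minimization
of one convex functional with a Lipschitz potential. The energy spectrum is
recovered by a local calculation. The same argument gives all the solutions
when the target is any compact K\"ahler toric manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

A gauged $\sigma$-model couples a connection $A$, on a principal bundle over
a manifold $M$, to a section $\phi$ of an associated bundle with fibre $F$.
If $M$ and $F$ are K\"ahler, and the gauge group acts holomorphically on $F$
with moment map $\mu$, the natural energy is
\[
\mathcal{E}(A,\phi)\ =\ \int_M \frac{1}{a^2}\,\|F_A\|^2+\|\dd^A\phi\|^2
+a^2\,\|\mu\circ\phi\|^2\ ,\qquad a>0\ .
\]
It has a topological lower bound, which is attained exactly by the solutions
of a first order system, the vortex equations \cite{MiR, CGS}. The basic
problem is to list these solutions up to gauge equivalence.

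For $F=\CC$ a vortex is determined by the zeros of $\phi$, as shown by Taubes
on the plane \cite{Tau} and by Bradlow on compact K\"ahler manifolds
\cite{Br}. For $F=\CP^1$ over a compact surface one prescribes both zeros
and poles \cite{SSY}. Baptista \cite{Bap} treated $F=\CP^n$, with gauge group
$T^n$ and any compact K\"ahler base, and found that the solutions correspond
to $(n+1)$-tuples of effective divisors with no common point. His proof
invokes the Hitchin--Kobayashi correspondence of Mundet i Riera \cite{MiR},
verifies its stability condition with Atiyah's results on orbits of complex
tori \cite{At}, and then classifies holomorphic pairs chart by chart. The
later account for $\CP^1$ in \cite{RS} takes the same route.

\medskip

Here we prove Baptista's theorem, in its full generality, without using a
Hitchin--Kobayashi correspondence or any result of \cite{Bap}. Once the
divisors are fixed, the only unknown is a function $u:M\to\RR^n$, and the
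vortex equations say that $u$ is a critical point of
\[
\int_M \tfrac12\,|\dd u|^2+W(y_0+u)\ .
\]
The function $y_0$ has logarithmic singularities along the divisors, and $W$
is an explicit convex function on $\RR^n$. Since the moment polytope is
bounded, $W$ is Lipschitz. Since a certain constant $c$ lies in the interior
of the polytope, $W$ grows linearly. These two properties make the direct
method work in every dimension, with no estimate on $y_0$ beyond its
integrability.

The ingredients have precedents. Reduction to an equation for the logarithm
of the Higgs field goes back to \cite{Tau}. The functional is an abelian
instance of the integral of the moment map in \cite{MiR}, and $W$ is a
Kempf--Ness function \cite{KN}. The closest earlier analysis is that of Han,
Huang and Yang \cite{HHY}, who solve the model with target
$\CP^1\times\CP^1$ over a surface by minimizing a functional whose
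logarithmic terms have a linear lower bound. Our section 3 follows the same
scheme. Miyatake \cite{Mi} treats the corresponding equations for linear
torus actions. The description of maps into a toric manifold by divisors is
classical, see \cite{Cox}. What we add is the observation that the linear
bound can be read off the moment polytope, and that nothing more is needed
for the whole theorem.

\medskip

Section 2 fixes conventions and lists the standard facts that we use.
Section 3 contains all the analysis. In section 4 we state and prove the
classification for $\CP^n$, and compute the energy. Section 5 extends the
classification to compact K\"ahler toric targets, which answers affirmatively
the question in \cite[section 7.2]{Bap}. We claim no priority for that
statement: B\"okstedt and Rom\~ao \cite{BR} report such a description over
Riemann surfaces, and refer for it to separate work on toric fibre bundles
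over K\"ahler manifolds, which we have not seen. Section 6 has some closing
comments.

\section{Review of the model}

\subsection{The vortex equations}

Our conventions are those of \cite{Bap}. The base $(M,\omega_M)$ is a compact
connected K\"ahler manifold of complex dimension $m$. We put
$\omega_M^{[k]}=\omega_M^k/k!$ and integrate functions against
$\omega_M^{[m]}$. The Lie algebra of $T^n$ is the euclidean space $\RR^n$,
with $\exp(w)=(e^{2\pi i w_k})_k$. For $g\in(\CC^*)^n$ and $\gamma\in\ZZ^n$
we write $g^\gamma=\prod_k g_k^{\gamma_k}$.

The target $F$ is a compact K\"ahler manifold with a holomorphic
$T^n$-action, which extends to $(\CC^*)^n$. The moment map
$\mu:F\to\RR^n$ is invariant, and $\dd\mu_k$ is the contraction of $\omega_F$
with the $k$-th generator of the action. Given a principal $T^n$-bundle
$P\to M$, let $E=P\times_{T^n}F$. As the group is abelian, $\mu$ is defined
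on $E$ and $(\CC^*)^n$ acts on the fibres of $E$. The vortex equations, for a
connection $A$ on $P$ and a smooth section $\phi$ of $E$, are
\begin{subequations}\label{vortex}
\begin{align}
&\db^A\phi\ =\ 0\ , \label{va}\\
&\Lambda F_A+a^2\,\mu\circ\phi\ =\ 0\ , \label{vb}\\
&F_A^{0,2}\ =\ 0\ , \label{vc}
\end{align}
\end{subequations}
where $\Lambda$ is contraction with $\omega_M$. They are invariant under
gauge transformations $M\to T^n$. By Stokes' theorem the vector
\begin{equation}\label{c}
c\ =\ -\frac{1}{a^2\,{\rm Vol}\,M}\int_M\Lambda F_A\quad\in\ \RR^n
\end{equation}
is independent of $A$. The energy of a solution is the topological term
\cite{MiR, CGS}
\begin{equation}\label{T}
T_{[\phi]}\ =\ \int_M\phi^*\eta\wedge\omega_M^{[m-1]}
-\frac{1}{a^2}\sum_k F_A^k\wedge F_A^k\wedge\omega_M^{[m-2]}\ .
\end{equation}
Here $\eta$ is the closed 2-form on $E$ given in a trivialization of $P$ by
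$\omega_F-\dd(\mu\cdot A)$, and the second term is absent when $m=1$.

\subsection{Line bundles and divisors}

The bundle $P$ amounts to $n$ hermitian line bundles $L_1,\dots,L_n$, and $A$
to unitary connections $\dd+2\pi iA^k$ on them. The vector of Chern classes
$\alpha(P)=(c_1(L_k))_k\in H^2(M;\ZZ)^n$ is represented by $-F_A$. We use the
following textbook facts \cite{GH, Ko}.
\begin{itemize}
\item[(L1)] A unitary connection on a line bundle has curvature of type
$(1,1)$ if and only if it is the Chern connection of a holomorphic structure,
which is then unique. The curvature is $-\partial\db\log|s|^2$ for any local
holomorphic frame $s$.
\item[(L2)] For each divisor $D$ there is a holomorphic line bundle $\OO(D)$
with a meromorphic section of divisor $D$, and this pair is unique up to
isomorphism. The class $c_1(\OO(D))\in H^2(M;\ZZ)$ is the Poincar\'e dual
$\PD(D)$. Line bundles with the same $c_1$ are smoothly isomorphic.
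\item[(L3)] If $s\not\equiv0$ is a meromorphic section of a hermitian
holomorphic line bundle on $M$, then $\log|s|^2\in L^1(M)$. (Locally it is a
smooth function plus a difference of plurisubharmonic functions.)
\end{itemize}

If (\ref{vc}) holds, local holomorphic frames of the $L_k$ trivialize $E$
and make it a complex manifold. Equation (\ref{va}) then says that $\phi$ is
holomorphic. Suppose that the image of such a $\phi$ is not contained in a
smooth complex hypersurface $H\subset E$. Composing local equations of $H$
with $\phi$ defines an effective divisor $\phi^*H$ on $M$. Its coefficient
along an irreducible hypersurface $Z$ is the intersection multiplicity
${\rm mult}_{\phi(Z)}(H,\phi(M))$.

\section{A convex minimization problem}

We write $W'$ for the gradient of a function $W$ on $\RR^n$, and $\dd^*\dd$
for the Laplacian of $M$.

\begin{prop}\label{pde}
Let $W:\RR^n\to\RR$ be smooth and strictly convex, with $W'$ bounded and
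$W(y)\ge\varepsilon|y|-K$ for some constants $\varepsilon>0$ and $K$. Let
$y_0\in L^1(M;\RR^n)$, and let $G:M\times\RR^n\to\RR^n$ be a smooth map such
that $G(x,\cdot)=W'(y_0(x)+\cdot\,)$ for almost every $x$. Then the equation
\begin{equation}\label{eq}
\dd^*\dd u+G(x,u)\ =\ 0
\end{equation}
has exactly one smooth solution $u:M\to\RR^n$.
\end{prop}

\begin{proof}
On the Sobolev space $H^1(M;\RR^n)$ consider
\[
I(u)\ =\ \int_M\tfrac12\,|\dd u|^2+W(y_0+u)\ .
\]
As $W$ is Lipschitz, the integral of the second term is finite and depends
continuously on $u\in L^1$. Moreover
\[
I(u)\ \ge\ \tfrac12\,\|\dd u\|_{L^2}^2+\varepsilon\|u\|_{L^1}
-\varepsilon\|y_0\|_{L^1}-K\,{\rm Vol}\,M\ .
\]
So $I$ is bounded below and, by the Poincar\'e inequality, a minimizing
sequence is bounded in $H^1$. By Rellich's theorem a subsequence converges
weakly in $H^1$ and strongly in $L^2$. Its limit $u$ minimizes $I$.

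Since $W'$ is bounded we may differentiate under the integral sign, so $u$ is
a weak solution of (\ref{eq}) and $\dd^*\dd u\in L^\infty$. Linear elliptic
regularity \cite{GT} gives $u\in C^{1,1/2}$. If $u\in C^{k,1/2}$ then
$G(x,u)\in C^{k,1/2}$, and Schauder theory gives $u\in C^{k+2,1/2}$. Hence
$u$ is smooth.

If $\tilde u$ is another solution, subtract the two equations and integrate
against $u-\tilde u$:
\[
\int_M|\dd(u-\tilde u)|^2
+(u-\tilde u)\cdot\big(W'(y_0+u)-W'(y_0+\tilde u)\big)\ =\ 0\ .
\]
By strict convexity the second term of the integrand is positive wherever
$u\ne\tilde u$. Therefore $u=\tilde u$.
\end{proof}

\section{The solutions for target $\CP^n$}

\subsection{The main result}

Let $\gamma_1,\dots,\gamma_n$ be the rows of a matrix in $SL(n,\ZZ)$, and put
$\gamma_0=0$. We take $F=\CP^n$, with
$\omega_F=\frac i2\partial\db\log\sum_j|z_j|^2$ and with the action
\[
g\cdot[z_0:\dots:z_n]\ =\ [g^{\gamma_0}z_0:\dots:g^{\gamma_n}z_n]\ .
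\]
Its moment maps are
\begin{equation}\label{mu}
\mu([z])\ =\ \frac{\sum_j|z_j|^2\,v_j}{\sum_j|z_j|^2}\ ,\qquad
v_j=t-\pi\gamma_j\ ,
\end{equation}
with $t\in\RR^n$ arbitrary. The image $\Delta=\mu(F)$ is the simplex with
vertices $v_0,\dots,v_n$. Let $B_j$ be the facet opposite to $v_j$, and
$\beta_j=(\beta_{jk})_k\in\ZZ^n$ its primitive outward normal. Then
$\beta_1,\dots,\beta_n$ is the basis dual to $\gamma_1,\dots,\gamma_n$, and
$\beta_0=-\beta_1-\dots-\beta_n$. In other words
\begin{equation}\label{dual}
\gamma_l\cdot\beta_j\ =\ \delta_{lj}-\delta_{0j}\ ,\qquad 0\le l,j\le n\ .
\end{equation}
Finally put $F_j=\mu^{-1}(B_j)=\{z_j=0\}$ and $E_j=P\times_{T^n}F_j\subset E$.
The next two statements are theorems 5.1 and 5.2 of \cite{Bap}.

\begin{thm}\label{main}
If the vortex equations have a solution, then $c\in\Delta$. If $c$ is an
interior point of $\Delta$, then
\[
(A,\phi)\ \longmapsto\ (\phi^*E_0,\dots,\phi^*E_n)
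\]
is a bijection from the gauge equivalence classes of solutions to the tuples
$(D_0,\dots,D_n)$ of effective divisors on $M$ that satisfy
\begin{itemize}
\item[(i)] $\supp D_0\cap\dots\cap\supp D_n=\emptyset$;
\item[(ii)] $\alpha(P)=\sum_j\beta_j\,\PD(D_j)$ in $H^2(M;\ZZ)^n$.
\end{itemize}
\end{thm}

\begin{thm}\label{energy}
Let $c$ be an interior point of $\Delta$, and let $b$ be the barycentre of
$\Delta$. The solution with divisors $D_0,\dots,D_n$ has energy
\begin{align*}
T_{[\phi]}\ =\ &\int_M\Big(b\cdot\alpha(P)+\frac{\pi}{n+1}\sum_j\PD(D_j)\Big)
\wedge\omega_M^{[m-1]}\\
&-\ \frac1{a^2}\sum_k\int_M\alpha_k(P)\wedge\alpha_k(P)\wedge\omega_M^{[m-2]}\ .
\end{align*}
\end{thm}

\subsection{Proof of theorem \ref{main}}

\subsubsection*{Sections and divisors}

Put $p=[1:\dots:1]$. The map $\xi\mapsto\xi\cdot p$ identifies $(\CC^*)^n$
equivariantly with the complement of the $F_j$. So wherever a section $\phi$
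avoids the $E_j$ we can write $\phi=\xi\cdot p$, with $\xi_k$ a nowhere
vanishing section of $L_k$. We call $\xi_1,\dots,\xi_n$ the coordinates of
$\phi$.

\begin{lem}\label{div}
Let $A$ satisfy (\ref{vc}).
\begin{itemize}
\item[(a)] If $\phi$ is a holomorphic section contained in no $E_j$, then the
divisors $D_j=\phi^*E_j$ satisfy (i), and each coordinate $\xi_k$ is a
meromorphic section of $L_k$ with divisor $\sum_j\beta_{jk}D_j$.
\item[(b)] Let $D_j$ be effective divisors satisfying (i), and let $\xi_k$ be
meromorphic sections of $L_k$ with divisors $\sum_j\beta_{jk}D_j$. Then
$\xi\cdot p$ extends uniquely to a holomorphic section $\phi$ over $M$, and
$\phi^*E_j=D_j$.
\end{itemize}
\end{lem}

\begin{proof}
Continuous extensions from a dense set are unique, so both statements are
local, and we may work in holomorphic frames of the $L_k$.

(a) Write $\phi=[f_0:\dots:f_n]$, with holomorphic functions $f_j$ that have
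no common zero. Then $f_j$ is a local equation of $D_j$, which gives (i). We
have $\xi_k=\prod_jf_j^{\beta_{jk}}$, because by (\ref{dual}) this choice
makes $\xi^{\gamma_j}=f_j/f_0$.

(b) By (\ref{dual}) the function $\xi^{\gamma_j}$ has divisor $D_j-D_0$. If
$f_0$ is a local equation of $D_0$, then $f_j=f_0\,\xi^{\gamma_j}$ is a local
equation of $D_j$. By (i) the $f_j$ have no common zero, and
$[f_0:\dots:f_n]$ is the required extension.
\end{proof}

\subsubsection*{Necessary conditions}

Let $(A,\phi)$ be a solution. Integrating (\ref{vb}) shows that $c$ is the
mean value of $\mu\circ\phi$. By convexity $c\in\Delta$, and $c\in B_j$ if
$\phi(M)\subset E_j$. From now on $c$ is an interior point, so $\phi$ is
contained in no $E_j$. By lemma \ref{div}(a) and (L2), the divisors
$\phi^*E_j$ satisfy (i) and (ii). They are clearly gauge invariant.

It remains to fix effective divisors $D_j$ satisfying (i) and (ii), and to
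show that they come from exactly one solution up to gauge equivalence.

\subsubsection*{Reduction to one unknown function}

Call $(A,\phi)$ a $D$-pair if it satisfies (\ref{va}), (\ref{vc}) and
$\phi^*E_j=D_j$ for all $j$. Let $N_k=\OO(\sum_j\beta_{jk}D_j)$, with its
meromorphic section $s_k$. By (ii) there are smooth isomorphisms
$\iota_k:N_k\to L_k$. Any such tuple $\iota$ defines a $D$-pair. Indeed, it
carries the holomorphic structures to the $L_k$. We let $A$ consist of the
Chern connections, and let $\phi$ be the section with coordinates
$\iota_k(s_k)$ given by lemma \ref{div}(b). Conversely every $D$-pair is
obtained in this way, by lemma \ref{div}(a), (L1) and (L2).

Fix one $\iota$. Any other is of the form $g\,e^{u/2}\iota$, with smooth maps
$g:M\to T^n$ and $u:M\to\RR^n$, where $e^{u/2}=(e^{u_k/2})_k$. The factor $g$
acts on the pair as a gauge transformation. So every $D$-pair is gauge
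equivalent to the pair $(A_u,\phi_u)$ defined by $e^{u/2}\iota$, for some
$u$. It therefore suffices to show that exactly one $u$ makes this pair
satisfy (\ref{vb}).

Put $y_0=(\log|\iota_k(s_k)|^2)_k$, which is integrable by (L3). Away from the
divisors, (L1) gives $F_{A_u}=\frac{i}{2\pi}\partial\db(y_0+u)$. Using
$\Lambda\,i\partial\db u=-\frac12\dd^*\dd u$ and continuity, we get on all of
$M$
\[
\Lambda F_{A_u}\ =\ \Lambda F_{A_0}-\frac1{4\pi}\,\dd^*\dd u\ ,\qquad
\phi_u\ =\ e^{u/2}\cdot\phi_0\ .
\]
By (\ref{c}) the function $\Lambda F_{A_0}+a^2c$ has mean zero, so it is in
the image of the Laplacian. After rescaling $\iota$ we may thus assume that
$\Lambda F_{A_0}=-a^2c$. Then (\ref{vb}) becomes
\begin{equation}\label{red}
\dd^*\dd u+G(x,u)=0\ ,\qquad
G(x,u)=4\pi a^2\big(c-\mu(e^{u/2}\cdot\phi_0(x))\big)\ .
\end{equation}
The map $G$ is smooth on $M\times\RR^n$, because $\phi_0$, $\mu$ and the
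action of $(\CC^*)^n$ are smooth.

\subsubsection*{Solving the second equation}

Define
\[
V(y)\ =\ \pi\log\sum_{j=0}^n e^{(c-v_j)\cdot y/\pi}\ .
\]
Differentiating and comparing with (\ref{mu}) gives
\begin{equation}\label{grad}
V'(y)\ =\ c-\mu(\xi\cdot p)\qquad\text{when}\quad y_k=\log|\xi_k|^2\ .
\end{equation}
Hence $V'$ is bounded and, with $W=4\pi a^2V$, we have
$G(x,u)=W'(y_0(x)+u)$ for $x$ outside the divisors. The Hessian of $V$ is
$1/\pi$ times the covariance matrix of the points $v_j$, taken with positive
weights. It is positive definite, as these points do not lie in an affine
hyperplane. Finally, if $\Delta$ contains the closed ball of radius
$\varepsilon>0$ about $c$, then
\begin{equation}\label{key}
V(y)\ \ge\ \max_j\,(c-v_j)\cdot y\ =\ \max_{v\in\Delta}\,(c-v)\cdot y
\ \ge\ \varepsilon|y|\ .
\end{equation}
By proposition \ref{pde}, equation (\ref{red}) has exactly one smooth
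solution. This proves theorem \ref{main}. \qed

\subsection{Proof of theorem \ref{energy}}

On the open orbit write $\xi_k=e^{y_k/2+2\pi i\theta_k}$. There
$\omega_F=\sum_k\dd\theta_k\wedge\dd\mu_k$. Indeed, both sides contract with
$\partial/\partial\theta_k$ to give $\dd\mu_k$, and both vanish on the span
of the $\partial/\partial y_k$, which is the image under the complex
structure of the isotropic span of the $\partial/\partial\theta_k$.

Now write the coordinates of a solution $\phi$ in the same way, in unitary
frames and away from the divisors. Since $\xi_k$ is holomorphic, the form
$\frac12\dd y+2\pi i(\dd\theta+A)$ has type $(1,0)$. Therefore
\[
\dd\theta+A\ =\ \frac{i}{4\pi}(\db-\partial)\,y\ ,\qquad
\phi^*\eta\ =\ -\,\dd\big((\mu\circ\phi)\cdot(\dd\theta+A)\big)\ .
\]
Fix $j$ and put $S_j(y)=\log\sum_le^{(\gamma_l-\gamma_j)\cdot y}$. Then
$\mu\circ\phi=v_j-\pi S_j'(y)$, and the chain rule gives
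\begin{equation}\label{eta}
\phi^*\eta\ =\ -\,v_j\cdot F_A+\frac i2\,\partial\db\,S_j(y)\ .
\end{equation}
The function $e^{-S_j(y)}$ is the value of $|z_j|^2/\sum_l|z_l|^2$ along
$\phi$. Locally it is a smooth positive multiple of $|f_j|^2$, with $f_j$ an
equation of $D_j$. So it is the squared norm of the canonical section of
$\OO(D_j)$ for a smooth hermitian metric. By (L1) the Chern form of this
metric equals $\frac{i}{2\pi}\partial\db S_j(y)$ away from the divisors.
Thus (\ref{eta}) extends by continuity to an identity of smooth forms on $M$,
and
\[
[\phi^*\eta]\ =\ v_j\cdot\alpha(P)+\pi\,\PD(D_j)\qquad\text{in }H^2(M;\RR)\ .
\]
Averaging over $j$ and substituting in (\ref{T}) gives the result. \qed

\section{The solutions for other toric targets}

\subsection{Result}

Let $F$ be a compact connected K\"ahler manifold of complex dimension $n$,
with an effective holomorphic hamiltonian action of $T^n$. Let
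$B_1,\dots,B_d$ be the facets of the polytope $\Delta=\mu(F)$, and define
$\beta_j$, $F_j=\mu^{-1}(B_j)$ and $E_j$ as before.

\begin{thm}\label{toric}
Theorem \ref{main} holds for $F$, with $j$ running from $1$ to $d$ and with
(i) replaced by
\begin{itemize}
\item[(i$'$)] $\bigcap_{j\in J}\supp D_j=\emptyset$ for every set of indices
$J$ such that $\bigcap_{j\in J}B_j=\emptyset$.
\end{itemize}
\end{thm}

The existence of a solution for each such tuple of divisors is theorem 7.1 of
\cite{Bap}. The question left there was whether these solutions are all.

\subsection{Proof of theorem \ref{toric}}

We use the standard description of $F$ as the toric variety of the normal fan
of $\Delta$, see \cite{Del, Gu} and \cite[section 2 and appendix]{Ab}. In our
sign conventions it reads as follows. The complement of the $F_j$ is a free
orbit $(\CC^*)^n\cdot p$, and $\mu$ maps it onto the interior of $\Delta$.
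Furthermore:
\begin{itemize}
\item[(T1)] For a vertex $v$ let $J_v=\{j:v\in B_j\}$. The $\beta_j$ with
$j\in J_v$ form a basis of $\ZZ^n$, with dual basis $\gamma^v_j$. The
functions $z_j(\xi\cdot p)=\xi^{\gamma_j^v}$ extend to a biholomorphism from
$U_v=F\setminus\bigcup_{j\notin J_v}F_j$ onto $\CC^n$, in which
$F_j=\{z_j=0\}$ for $j\in J_v$. The sets $U_v$ cover $F$.
\item[(T2)] There is a smooth strictly convex function $\psi$ on $\RR^n$ such
that $\mu(\xi\cdot p)=-\psi'(y)$ when $y_k=\log|\xi_k|^2$.
\end{itemize}
The argument of section 4.2 used the particular target only in the proof of
lemma \ref{div} and in the choice of $V$. We redo these two steps.

For part (a) of the lemma, (i$'$) holds because a family of the $F_j$ can
meet only if the corresponding facets do. Locally $\phi$ takes values in some
$U_v$. Then $f_j=z_j\circ\phi$ is an equation of $D_j$ for $j\in J_v$, the
other divisors are absent, and $\xi_k=\prod_{j\in J_v}f_j^{\beta_{jk}}$.

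For part (b), take $x\in M$. By (i$'$) the facets $B_j$ with $x\in\supp D_j$
have a common point, and hence a common vertex $v$. Near $x$ only the $D_j$
with $j\in J_v$ are present, so for these $j$ the function $\xi^{\gamma^v_j}$
is an equation of $D_j$. These $n$ holomorphic functions define the extension
of $\xi\cdot p$, as a map into $U_v$.

Finally take $V(y)=\psi(y)+c\cdot y$. It is strictly convex and satisfies
(\ref{grad}), so $V'$ is bounded. As $c$ is an interior point of $\Delta$,
the gradient $V'$ vanishes at some $y_*$. Then
$\varepsilon=\min_{|y-y_*|=1}V(y)-V(y_*)$ is positive, and convexity gives
$V(y)\ge V(y_*)+\varepsilon(|y-y_*|-1)$ for all $y$. So proposition
\ref{pde} applies as before. \qed

\section{Some comments}

In the approach through the Hitchin--Kobayashi correspondence, one checks a
stability condition for each holomorphic pair and then appeals to a general
existence theorem. Above, both steps are replaced by the inequality
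(\ref{key}) and proposition \ref{pde}. The inequality concerns only the point
$c$ and the polytope, and the divisors enter the coercivity estimate only
through $\|y_0\|_{L^1}$. This is why it makes no difference whether they are
singular, non-reduced or have components in common.

Compactness of the target is what bounds $W'$. It removes the need for a
Moser--Trudinger inequality or a separate uniform estimate, and it makes the
dimension of $M$ irrelevant. For the linear target $\CC^n$ the potential is
exponential and proposition \ref{pde} does not apply. That case is treated in
\cite{Br}, \cite[section 3]{Bap} and \cite{Mi}.

\end{document}
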